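\documentclass[10pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,fullpage,titlesec,hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection}{0.5em}{}[.]

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\iCat}{\infty\Cat}
\newcommand{\uCat}{\infty\Cat^{\mathrm{univ}}}
\newcommand{\hCat}{\infty\Cat^{\mathrm{hyp}}}
\newcommand{\Tr}[1]{\infty\Cat_{\leq #1}}
\newcommand{\tr}[1]{\tau_{\leq #1}}
\newcommand{\Mor}{\mathrm{Mor}}
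\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Fix}{\mathrm{Fix}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\lax}{\mathrm{lax}}
\newcommand{\oplax}{\mathrm{oplax}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rE}{\mathrm{E}}
\newcommand{\bD}{\mathbb{D}}
\newcommand{\mD}{\mathcal{D}}
\newcommand{\mH}{\mathcal{H}}
\newcommand{\mI}{\mathcal{I}}
\newcommand{\mL}{\mathcal{L}}
\newcommand{\mP}{\mathcal{P}}
\newcommand{\mV}{\mathcal{V}}
\newcommand{\mW}{\mathcal{W}}

\title{Transfinite Postnikov Towers and\\ Hypercomplete $\infty$-Categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend the Postnikov tower of an $(\infty,\infty)$-category to a tower of localizations indexed by all ordinals, whose stage $\omega$ is the Postnikov completion. The extended tower always converges, and its limit is the hypercompletion. For an $(\infty,\infty)$-category with at most $\kappa$ cells it becomes constant before stage $\kappa^+$, and this bound is optimal. The localization theorem of Gepner--Heine and Ozornova--Rovelli--Walde holds at a limit ordinal precisely when that ordinal has countable cofinality.

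We also characterize Postnikov complete $(\infty,\infty)$-categories internally: they are the hypercomplete ones in which all Cauchy sequences of cells converge. Finally, we show that Postnikov completeness is not stable under enrichment, and that the terminal fixed point of enrichment is the category of hypercomplete $(\infty,\infty)$-categories.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Two completions}
In an $\infty$-category, by which we mean a weak $(\infty,\infty)$-category, a morphism may have an inverse up to higher morphisms, which have inverses up to still higher morphisms, and so on forever, without being an equivalence. There are two standard ways to remove this phenomenon. One can invert all such morphisms, which gives the \emph{hypercompletion}, or coinductive completion. Alternatively, one can reflect an $\infty$-category $X$ into $(n,n+1)$-categories for every $n$ and pass to the limit, which gives the \emph{Postnikov completion} $\lim_n\tr{n}X$.

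Gepner--Heine \cite[Theorem 1.10.4]{GH26} and Ozornova--Rovelli--Walde \cite{ORW} proved that the second procedure is also a localization. More precisely, the Postnikov complete $\infty$-categories form a reflective subcategory, equivalent to the limit of the categories of $(n,n+1)$-categories along the truncation functors. This subcategory is strictly smaller than that of hypercomplete $\infty$-categories \cite{HL,ORW}. Two questions remain. Which $\infty$-categories are recovered from their Postnikov towers? And what has to be added to the tower in order to recover all hypercomplete ones?

\subsection{Truncation beyond $\omega$}
An $\infty$-category is $(n+1)$-truncated when its morphism $\infty$-categories are $n$-truncated. If we regard Postnikov complete $\infty$-categories as $\omega$-truncated, the same rule defines $(\omega+1)$-truncated $\infty$-categories. This class turns out to be strictly larger. We therefore continue, and at a limit ordinal we take the smallest reflective subcategory containing the earlier ones. The result is a transfinite Postnikov tower
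\[
X\to\cdots\to\tr{\alpha}X\to\cdots\to\tr{\omega+1}X\to\tr{\omega}X\to\cdots\to\tr{1}X\to\tr{0}X.
\]
For a space, or an $n$-category, nothing happens after stage $\omega$. In general, the later stages recover exactly what separates the Postnikov completion from the hypercompletion.

\subsection{Cauchy sequences}
Call a morphism $n$-invertible if it becomes an equivalence in $\tr{n}X$. This is an internal condition: it asks for a finite tower of inverses and witnesses inside $X$. A sequence $x_0\to x_1\to\cdots$ is \emph{Cauchy} if for every $n$ almost all of its morphisms are $n$-invertible. Such a sequence determines an object of the Postnikov completion, which need not come from $X$. So Postnikov completeness requires the existence of certain cells, as well as the invertibility of others.

\subsection{Main results}
Throughout the introduction $\infty$-categories are univalent. For every ordinal $\alpha$ we construct an accessible localization $\tr{\alpha}$ onto a full subcategory $\Tr{\alpha}$ of $\alpha$-truncated $\infty$-categories. It is compatible with the cartesian product and the Gray tensor product (Propositions \ref{tower} and \ref{gray}). Our first theorem says that the resulting tower always converges.

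\begin{theorem}[Theorems \ref{convergence} and \ref{sharp}]\label{introconv}
Let $\kappa$ be an infinite cardinal and $X$ an $\infty$-category with at most $\kappa$ cells. There is an ordinal $\alpha<\kappa^+$ such that for every $\beta\geq\alpha$ the functor $X\to\tr{\beta}X$ is $\infty$-connected and is the hypercompletion of $X$. In particular,
\[
\hCat=\bigcup_\alpha\Tr{\alpha}.
\]
The bound $\kappa^+$ is optimal, and all the inclusions $\Tr{\alpha}\subset\Tr{\alpha+1}$ are strict.
\end{theorem}

Next we determine the exact range in which the localization theorem holds. The theorem of \cite{GH26,ORW} is the case $\lambda=\omega$ of the following.

\begin{theorem}[Theorems \ref{countable} and \ref{uncountable}]\label{introlim}
Let $\lambda$ be a limit ordinal. The following are equivalent:
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The ordinal $\lambda$ has countable cofinality.
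\item The functor $\Tr{\lambda}\to\lim_{\alpha<\lambda}\Tr{\alpha}$ is an equivalence.
\item For every $X$ the functor $\tr{\lambda}X\to\lim_{\alpha<\lambda}\tr{\alpha}X$ is an equivalence.
\item Every object of $\lim_{\alpha<\lambda}\Tr{\alpha}$ is the tower of truncations of some $\infty$-category.
\end{enumerate}
\end{theorem}

We then identify the Postnikov complete objects by a necessary and sufficient internal condition. The same criterion holds at every limit ordinal of countable cofinality.

\begin{theorem}[Theorem \ref{criterion}]\label{introcauchy}
An $\infty$-category $X$ is Postnikov complete if and only if it is hypercomplete and every Cauchy sequence in $X$, and in each of its iterated morphism $\infty$-categories, converges.
\end{theorem}

Finally, let $\rE$ be the endofunctor which sends a symmetric monoidal category $\mV$ to the symmetric monoidal category of univalent $\mV$-enriched categories. The ordinary Postnikov tower arises by iterating $\rE$ on the terminal category, so one might expect its limit to be the terminal coalgebra of $\rE$. That role is played by the hypercomplete $\infty$-categories.

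\begin{theorem}[Corollary \ref{notfixed} and Theorem \ref{terminal}]\label{introterm}
The comparison functor $\rE(\Tr{\omega})\to\Tr{\omega}$ is not an equivalence. The canonical equivalence $\hCat\simeq\rE(\hCat)$ exhibits $\hCat$ as the terminal coalgebra of $\rE$, and so as its terminal fixed point.
\end{theorem}

\subsection{Relation to other work}
The closest earlier results are those of \cite{GH26} and \cite{ORW}. Gepner and Heine prove that weakly directed $\infty$-categories are Postnikov complete; we recover this in Remark \ref{weakly}. Ozornova, Rovelli and Walde characterize hypercompletion. Building on an example of Henry and Loubaton \cite{HL}, they introduce the stronger notion of $\omega$-completeness, and they show that it still does not imply Postnikov completeness. An internal description of Postnikov completeness is one of three open entries in the table in their introduction, and Theorem \ref{introcauchy} supplies it. We do not treat the other two, which concern $\omega$-completion. Graded notions of invertibility are due to these authors, and Lemma \ref{ML} is a transfinite form of their argument with towers of increasingly connective functors.

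Cheng and Leinster \cite{CL} obtain strict and Trimble $\omega$-categories as terminal coalgebras for enrichment, with no univalence condition. Goldthorpe \cite{Gol} proves that $\uCat$ is the initial presentable fixed point of $\rE$. His abstract also announces that the limit along the localization functors is the terminal fixed point, although the main theorem of the current version asserts only initiality. Theorem \ref{introterm} shows that Ad\'amek's construction does not stop at that limit, and identifies the terminal object.

Several of our methods are borrowed from other subjects. The behaviour of the tower resembles that of the final chains of power set functors, including the dependence on cofinality \cite{Wor,ALMMS,Levy}. The bound $\kappa^+$ comes from the counting argument familiar from Scott ranks \cite{Scott}. Our counterexamples use tables in the style of Steiner \cite{Steiner} and a version of Henkin's empty inverse limit \cite{Henkin}. The contraction principle in Section \ref{sec:terminal} is modelled on metric domain theory \cite{AR}. Related notions of Cauchy sequence occur for normed categories \cite{CHT}.

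\subsection{Notation and terminology}
We mostly follow \cite{GH26}. In particular, ``category'' means $(\infty,1)$-category.

\begin{notation}
We use the following conventions.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item From now on $\infty$-categories are small but not necessarily univalent. They form a category $\iCat$, and $\uCat$ is the full subcategory of univalent ones.
\item We write $\iota_0X$ for the space of objects of $X$, $\iota_nX$ for its $n$-core, and $\Mor_X(x,y)$ for its morphism $\infty$-categories. We count $X$ itself among its iterated morphism $\infty$-categories.
\item A functor is \emph{surjective on objects}, or $0$-connective, if it is surjective on $\pi_0\iota_0$. It is $(n+1)$-connective if it is $0$-connective and induces $n$-connective functors on morphism $\infty$-categories. It is $\infty$-connected if it is $n$-connective for all $n$.
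\item An $\infty$-category has \emph{at most $\kappa$ cells} if $|\pi_0\iota_0M|\leq\kappa$ for each of its iterated morphism $\infty$-categories $M$.
\item A \emph{level} is $-2$, $-1$, or a small ordinal. ``Almost all'' means all but finitely many.
\end{enumerate}
\end{notation}

\section{Transfinite truncation}

\subsection{Enriched categories and $\infty$-categories}
Let $\mV$ be a category with finite products. We write $\rA(\mV)$ for the category of $\mV$-enriched categories with a small space of objects, and $\rE(\mV)\subset\rA(\mV)$ for the full subcategory of complete ones. We use the following facts from \cite[\S\S4--5]{GH15}.
\begin{enumerate}[\normalfont(E1)]\setlength{\itemsep}{-2pt}
\item An object of $\rA(\mV)$ with space of objects $T$ is a functor $\Delta^\op_T\to\mV$ satisfying the Segal conditions. Postcomposition therefore defines a functor $F\mapsto F_!$ from $\Fun^\times(\mV,\mW)$ to $\Fun^\times(\rA(\mV),\rA(\mW))$, compatibly with composition. Here $\Fun^\times$ denotes functors preserving finite products.
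\item The embedding $\rE(\mV)\subset\rA(\mV)$ has a left adjoint $c$, whose unit is fully faithful and surjective on objects. A functor of complete $\mV$-enriched categories with these two properties is an equivalence.
\item The construction $\rE$ extends to an endofunctor of the category of locally small symmetric monoidal categories and symmetric monoidal functors, with $\rE(F)=c\circ F_!$. It preserves embeddings and cartesian monoidal structures.
\end{enumerate}

By definition $\iCat$ is the limit of the tower $\cdots\to\rA^2(*)\to\rA(*)\to *$, in which $\rA^{n+1}(*)$ is the category of $n$-categories. It is presentable, and the comparison functor $\rA(\iCat)\to\iCat$ is an equivalence \cite[\S3.1]{GH25}. Limits in $\iCat$ are computed on spaces of objects and on morphism $\infty$-categories. The functor $\Mor$ on bipointed $\infty$-categories has a left adjoint, the suspension.

An $\infty$-category is \emph{$1$-univalent} if it is complete as an enriched category, that is, local for the functor $\{0\simeq1\}\to *$. It is \emph{univalent} if all its iterated morphism $\infty$-categories are $1$-univalent. We regard strict $\omega$-categories as $\infty$-categories with discrete spaces of cells. Such an $\infty$-category is univalent precisely when its only strictly invertible cells are identities.

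\begin{lemma}\label{plus}
Let $\mL\subset\iCat$ be an accessible reflective subcategory whose reflector $L$ preserves finite products. Let $\mL^+\simeq\rE(\mL)$ be the full subcategory of $1$-univalent $\infty$-categories whose morphism $\infty$-categories lie in $\mL$. Then $\mL^+$ is accessible and reflective, and its reflector $L^+$ preserves finite products. The unit $X\to L^+X$ is surjective on objects and induces the units $\Mor_X(x,y)\to L\Mor_X(x,y)$.
\end{lemma}

\begin{proof}
By (E1) the functor $L_!$ is left adjoint to the embedding $\rA(\mL)\subset\rA(\iCat)$. By (E2) we obtain the reflector $L^+=c\circ L_!$ and the description of its unit. The objects of $\mL^+$ are those local for $\{0\simeq 1\}\to *$ and for the suspensions of a generating set of $L$-equivalences, so $\mL^+$ is accessible. By the description of the unit, $L^+(X\times Y)\to L^+X\times L^+Y$ is surjective on objects and fully faithful. Hence it is an equivalence.
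\end{proof}

\subsection{Truncation at ordinals}

\begin{definition}
We define the full subcategory $\Tr{\alpha}\subset\iCat$ of \emph{$\alpha$-truncated} $\infty$-categories by induction on the level $\alpha$. A \emph{$\tr{\alpha}$-equivalence} is a functor for which all $\alpha$-truncated $\infty$-categories are local.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The only $(-2)$-truncated $\infty$-category is the final one.
\item We set $\Tr{\alpha+1}:=(\Tr{\alpha})^+$.
\item For a limit ordinal $\lambda$, an $\infty$-category is $\lambda$-truncated if it is local for every functor which is a $\tr{\alpha}$-equivalence for all $\alpha<\lambda$.
\end{enumerate}
\end{definition}

For finite $n$ we recover the univalent $(n,n+1)$-categories, as in \cite{GH26}.

\begin{proposition}\label{tower}
Let $\alpha$ be a level.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
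\item The subcategory $\Tr{\alpha}$ is accessible and reflective, and its reflector $\tr{\alpha}$ preserves finite products.
\item If $\alpha$ is a limit ordinal, a functor is a $\tr{\alpha}$-equivalence if and only if it is a $\tr{\beta}$-equivalence for all $\beta<\alpha$.
\item We have $\Tr{\beta}\subset\Tr{\alpha}$ for $\beta\leq\alpha$.
\item An $\alpha$-truncated $\infty$-category is univalent, and its morphism $\infty$-categories are $\alpha$-truncated.
\end{enumerate}
\end{proposition}

\begin{proof}
We prove (1) and (2) by induction. The successor step is Lemma \ref{plus}. Let $\alpha$ be a limit ordinal and $W$ the class of functors which are $\tr{\beta}$-equivalences for all $\beta<\alpha$. This is the class inverted by the colimit preserving functor $\iCat\to\prod_{\beta<\alpha}\Tr{\beta}$ of presentable categories. Hence it is strongly saturated and of small generation \cite[5.5.4.16]{HTT}. So the $W$-local objects form an accessible reflective subcategory whose reflector inverts exactly $W$ \cite[5.5.4.15]{HTT}. By induction $W$ is closed under finite products. Thus $X\times Y\to\tr{\alpha}X\times\tr{\alpha}Y$ lies in $W$, and $\tr{\alpha}$ preserves finite products.

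(3): For limit $\alpha$ the inclusions hold by definition, so it suffices to prove $\Tr{\alpha}\subset\Tr{\alpha+1}$. This is clear for $\alpha=-2$, and it passes to successors because $(-)^+$ preserves inclusions. If $\alpha$ is a limit and $\beta<\alpha$, then $\Tr{\beta}\subset\Tr{\beta+1}\subset\Tr{\alpha+1}$. By (2), every $\tr{\alpha+1}$-equivalence is therefore a $\tr{\alpha}$-equivalence, as required.

(4): By (3), an $\alpha$-truncated $\infty$-category is $1$-univalent with $\alpha$-truncated morphism $\infty$-categories. Iterating gives univalence.
\end{proof}

\begin{lemma}\label{unit}
Let $\alpha$ be a level.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item We have $\Mor_{\tr{\alpha+1}X}(x,y)\simeq\tr{\alpha}\Mor_X(x,y)$ for $x,y\in X$. The unit $X\to\tr{\alpha+k+1}X$ is $k$-connective for every finite $k\geq0$.
\item A $\tr{\alpha+1}$-equivalence induces $\tr{\alpha}$-equivalences on morphism $\infty$-categories. The converse holds for functors which are surjective on objects.
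\item Every $\infty$-connected functor is a $\tr{\alpha}$-equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) follows from Lemma \ref{plus} and induction on $k$. Statement (2) follows from (1) and (E2). Statement (3) follows by induction on $\alpha$, using (2) at successors and Proposition \ref{tower}(2) at limits.
\end{proof}

\subsection{Compatibility with orientations}
The Gray tensor product $\boxtimes$ on $\uCat$ is closed on both sides, with internal morphism objects $\Fun^\lax$ and $\Fun^\oplax$. The cubes $(\bD^1)^{\boxtimes n}$ generate $\uCat$ under colimits \cite{Cam}. Let $X^{\bD^1}$ stand for either $\Fun^\lax(\bD^1,X)$ or $\Fun^\oplax(\bD^1,X)$. By \cite[4.8.9, 4.8.10, 4.8.17]{GH25}, every morphism $\infty$-category of $X^{\bD^1}$ has the form
\begin{equation}\label{arrowhom}
P\times_R R^{\bD^1}\times_R Q,
\end{equation}
where $P,Q,R$ are morphism $\infty$-categories of $X$.

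\begin{proposition}\label{gray}
If $X$ is $\alpha$-truncated, so are $\Fun^\lax(K,X)$ and $\Fun^\oplax(K,X)$ for every $K\in\uCat$. Equivalently, $\tr{\alpha}$-equivalences in $\uCat$ are stable under $K\boxtimes(-)$ and $(-)\boxtimes K$. Thus $\tr{\alpha}$ is an oriented localization in the sense of \cite{GH26}.
\end{proposition}

\begin{proof}
The two statements are equivalent by adjunction. We proceed by induction on $\alpha$, the case $\alpha=-2$ being trivial. The second statement passes to limit ordinals by Proposition \ref{tower}(2). For the successor step we prove the first. Since $\Tr{\alpha+1}$ is closed under limits, we may assume that $K$ is a cube, and by iteration that $K=\bD^1$. If $X$ is $(\alpha+1)$-truncated, then \eqref{arrowhom} is $\alpha$-truncated by the induction hypothesis. So the univalent $\infty$-category $X^{\bD^1}$ is $(\alpha+1)$-truncated.
\end{proof}

\subsection{Invertibility}

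\begin{definition}
Let $X$ be an $\infty$-category. A morphism of $X$ is \emph{$\alpha$-invertible} if it becomes an equivalence in $\tr{\alpha}X$. For objects $x,y$ we write $x\sim_\alpha y$ if they become equivalent in $\tr{\alpha}X$. For parallel morphisms, the relation $\sim_\alpha$ is taken in the morphism $\infty$-category.
\end{definition}

Both notions become stronger as $\alpha$ grows. By Lemma \ref{unit}, parallel morphisms $f,g$ become equivalent in $\tr{\alpha+1}X$ if and only if $f\sim_\alpha g$.

\begin{lemma}\label{inv}
Let $f:x\to y$ be a morphism of $X$ and $\alpha$ a level.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item If there is $g:y\to x$ with $gf\sim_\alpha\id$ and $fg\sim_\alpha\id$, then $f$ is $(\alpha+1)$-invertible.
\item If $f$ is $(\alpha+2)$-invertible, there is $g:y\to x$ with $gf\sim_{\alpha+1}\id$ and $fg\sim_{\alpha+1}\id$. Two objects satisfy $\sim_{\alpha+2}$ if and only if they are joined by an $(\alpha+2)$-invertible morphism.
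\item For a limit ordinal $\lambda$, the morphism $f$ is $\lambda$-invertible if and only if it is $\alpha$-invertible for all $\alpha<\lambda$.
\end{enumerate}
\end{lemma}

\begin{proof}
Statement (1) is immediate, and (2) holds because $X\to\tr{\alpha+2}X$ is $1$-connective. For (3), let $X'$ be the pushout of $\bD^1\to\bD^0$ along $f:\bD^1\to X$. For univalent $Y$, the space $\Map(X',Y)$ is the union of those components of $\Map(X,Y)$ whose functors invert $f$. Hence $f$ is $\alpha$-invertible if and only if $X\to X'$ is a $\tr{\alpha}$-equivalence. We conclude by Proposition \ref{tower}(2).
\end{proof}

\begin{remark}
The relation $\sim_{-1}$ holds for all pairs of objects. So (1) and (2) define $n$-invertibility and $\sim_n$ for finite $n$ by a recursion inside $X$, with no reference to truncations. Up to indexing, they recover the $n$-connections of \cite{GH26}.
\end{remark}

\begin{definition}
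A collection $\mI$ of cells of positive dimension in $X$ is \emph{self-inverse} if for every $f:x\to y$ in $\mI$ there are a cell $g:y\to x$ and cells $gf\to\id_x$ and $fg\to\id_y$, the last two lying in $\mI$. A cell is \emph{coinductively invertible} if it lies in a self-inverse collection. We call $X$ \emph{hypercomplete} if it is univalent and all its coinductively invertible cells are equivalences. We write $\hCat$ for the full subcategory of hypercomplete $\infty$-categories.
\end{definition}

Corollary \ref{hyp} below confirms that this agrees with the notions in \cite{GH26,ORW}.

\begin{lemma}\label{coind}
A coinductively invertible morphism is $\alpha$-invertible for every $\alpha$. Hence every $\alpha$-truncated $\infty$-category is hypercomplete.
\end{lemma}

\begin{proof}
The first claim follows by induction on $\alpha$, for all $\infty$-categories at once, from Lemma \ref{inv}(1) and (3). The second follows from the first and Proposition \ref{tower}(4).
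\end{proof}

The next lemma is in \cite{GH26}; we include a proof for our definition.

\begin{lemma}\label{whitehead}
An $\infty$-connected functor $\phi:X\to Y$ from a hypercomplete $\infty$-category to a univalent one is an equivalence.
\end{lemma}

\begin{proof}
The cells of $X$ which $\phi$ sends to equivalences form a self-inverse collection, since inverses and their witnesses can be lifted along $\phi$. So $\phi$ reflects equivalences in every dimension. Let $M\to M'$ be a functor induced by $\phi$ on iterated morphism $\infty$-categories. It is surjective on $\pi_0\iota_0$. It is also injective, since an equivalence between the images of two objects lifts to a morphism of $M$, which is then an equivalence. By univalence, $\pi_n(\iota_0M,x)$ is the group of units in the monoid of equivalence classes of $n$-fold endomorphisms of $x$, and likewise for $M'$. Hence every such $\iota_0M\to\iota_0M'$ is an equivalence. By induction on $n$ each $\iota_n\phi$ is an equivalence, and so is $\phi$.
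\end{proof}

\section{Convergence of Postnikov towers}

\subsection{Limits of countable cofinality}

\begin{notation}
For a limit ordinal $\lambda$ let $\mP_\lambda:=\lim_{\alpha<\lambda}\Tr{\alpha}$, the limit along the truncation functors. Its objects are the diagrams $Y:\lambda^\op\to\iCat$ in which each $Y_\beta\to Y_\alpha$ exhibits $Y_\alpha$ as $\tr{\alpha}Y_\beta$. Let $t:\iCat\to\mP_\lambda$ send $X$ to $(\tr{\alpha}X)_\alpha$. Since
\[
\Map(tX,Y)\simeq\lim_\alpha\Map(\tr{\alpha}X,Y_\alpha)\simeq\Map(X,\lim_\alpha Y_\alpha),
\]
the functor $t$ is left adjoint to $\lim$. It inverts exactly the $\tr{\lambda}$-equivalences, and $\lim$ takes values in $\Tr{\lambda}$.
\end{notation}

\begin{lemma}\label{ML}
Let $\cdots\to Y_1\to Y_0$ be a tower of $\tr{\alpha}$-equivalences. Suppose that for every $n$ almost all of them are $n$-connective. Then $\lim_kY_k\to Y_0$ is a $\tr{\alpha}$-equivalence.
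\end{lemma}

\begin{proof}
We proceed by induction on $\alpha$, for all towers at once. The case $\alpha=-2$ is trivial, and the limit case is Proposition \ref{tower}(2). Let $\alpha=\beta+1$. After discarding finitely many terms, all functors in the tower are surjective on objects, and then so is $Y:=\lim_kY_k\to Y_0$. For $x,y\in Y$ we have $\Mor_Y(x,y)\simeq\lim_k\Mor_{Y_k}(x_k,y_k)$. By Lemma \ref{unit}(2) this tower satisfies the hypotheses for $\beta$. So $\Mor_Y(x,y)\to\Mor_{Y_0}(x_0,y_0)$ is a $\tr{\beta}$-equivalence, and we conclude by Lemma \ref{unit}(2).
\end{proof}

\begin{theorem}\label{countable}
Let $\lambda$ be a limit ordinal of countable cofinality. The functor $t$ restricts to an equivalence $\Tr{\lambda}\simeq\mP_\lambda$, and $\tr{\lambda}X\simeq\lim_{\alpha<\lambda}\tr{\alpha}X$ for every $X$. In particular, the $\omega$-truncated $\infty$-categories are the Postnikov complete ones.
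\end{theorem}

\begin{proof}
Let $Y\in\mP_\lambda$ and $\alpha<\lambda$. Choose an increasing cofinal sequence in $\lambda$ of the form $\alpha_k=\beta_k+k+1$ with $\alpha_0\geq\alpha$. The functor $Y_{\alpha_{k+1}}\to Y_{\alpha_k}$ is a $\tr{\alpha}$-equivalence, and it is $k$-connective by Lemma \ref{unit}(1). By Lemma \ref{ML} the composite $\lim Y\to Y_{\alpha_0}\to Y_\alpha$ is a $\tr{\alpha}$-equivalence. So the counit $t\lim Y\to Y$ is an equivalence. Thus $\lim\circ\, t$ is a localization which inverts exactly the $\tr{\lambda}$-equivalences, and hence it is $\tr{\lambda}$.
\end{proof}

\begin{corollary}\label{limhom}
If $\lambda$ has countable cofinality, the unit $X\to\tr{\lambda}X$ induces the units $\Mor_X(x,y)\to\tr{\lambda}\Mor_X(x,y)$ on morphism $\infty$-categories.
\end{corollary}

\begin{proof}
We have $\Mor_{\tr{\lambda}X}(x,y)\simeq\lim_{\alpha<\lambda}\Mor_{\tr{\alpha+1}X}(x,y)\simeq\lim_{\alpha<\lambda}\tr{\alpha}\Mor_X(x,y)$.
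\end{proof}

\subsection{Cauchy sequences}
In this subsection $\lambda$ is a limit ordinal of countable cofinality.

\begin{definition}
Let $(f_k:x_k\to x_{k+1})_{k\geq0}$ be a sequence of morphisms in an $\infty$-category $X$.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The sequence is \emph{$\lambda$-Cauchy} if for every $\alpha<\lambda$ almost all $f_k$ are $\alpha$-invertible.
\item A $\lambda$-Cauchy sequence \emph{converges} to an object $x$ if there are morphisms $u_k:x_k\to x$ with the following property: for every $\alpha<\lambda$ and almost all $k$, the morphism $u_k$ is $\alpha$-invertible and $u_{k+1}f_k\sim_\alpha u_k$.
\end{enumerate}
A Cauchy sequence is an $\omega$-Cauchy sequence.
\end{definition}

\begin{proposition}\label{cauchy}
The unit $\eta:X\to\tr{\lambda}X$ is surjective on objects if and only if every $\lambda$-Cauchy sequence in $X$ converges. It is $\infty$-connected if and only if the same holds in every iterated morphism $\infty$-category of $X$.
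\end{proposition}

\begin{proof}
The second statement follows from the first and Corollary \ref{limhom}. For the first, choose an increasing cofinal sequence $(\alpha_k)$ in $\lambda$ and put $Y_k:=\tr{\alpha_k+2}X$. Then $\tr{\lambda}X\simeq\lim_kY_k$, and each $X\to Y_k$ is $1$-connective. Write $p$ for the transition functors and $hY_k$ for the homotopy category of $\iota_1Y_k$.

A sequential limit of spaces is an equalizer of products. So an object of $\lim_kY_k$ is given by objects $y_k\in Y_k$ and equivalences $e_k:y_k\to p(y_{k+1})$. Two objects $(y_k,e_k)$ and $(y_k',e_k')$ are equivalent if and only if there are isomorphisms $v_k:y_k\to y_k'$ in $hY_k$ with $p(v_{k+1})e_k=e_k'v_k$.

Call a sequence $(f_k)$ in $X$ \emph{fast} if $f_k$ is invertible in $Y_k$ for every $k$. A fast sequence is $\lambda$-Cauchy and defines an object $(x_k,f_k)$ of $\lim_kY_k$. Every object is equivalent to one of this form, because the functors $X\to Y_k$ are $1$-connective. Moreover, $(x_k,f_k)\simeq\eta(x)$ if and only if
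\begin{equation}\label{compat}
\text{there are isomorphisms $v_k:x_k\to x$ in $hY_k$ with $p(v_{k+1})f_k=v_k$.}
\end{equation}
If \eqref{compat} holds, any lifts $u_k$ of the $v_k$ to $X$ show that the sequence converges to $x$. Conversely, suppose that morphisms $u_m$ exhibit convergence to $x$. For fixed $k$ and large $m$, the class of $u_mf_{m-1}\cdots f_k$ in $hY_k$ is invertible and independent of $m$. These classes satisfy \eqref{compat}. So $\eta$ is surjective on objects if and only if every fast sequence converges.

Finally, let $(f_k)$ be any $\lambda$-Cauchy sequence. Choose $k_0<k_1<\cdots$ such that $f_k$ is invertible in $Y_j$ for all $k\geq k_j$. The composites $x_{k_j}\to x_{k_{j+1}}$ form a fast sequence. Suppose that it converges by means of morphisms $w_j:x_{k_j}\to x$. Then $(f_k)$ converges by means of $u_k:=w_jf_{k_j-1}\cdots f_k$, where $j$ is least with $k\leq k_j$.
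\end{proof}

\begin{theorem}\label{criterion}
Let $X$ be a univalent $\infty$-category. The following are equivalent:
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item $X$ is $\lambda$-truncated.
\item In every iterated morphism $\infty$-category of $X$, all $\lambda$-invertible morphisms are equivalences and all $\lambda$-Cauchy sequences converge.
\item $X$ is hypercomplete, and in every iterated morphism $\infty$-category of $X$ all $\lambda$-Cauchy sequences converge.
\end{enumerate}
\end{theorem}

\begin{proof}
Condition (1) implies (2) by Propositions \ref{tower}(4) and \ref{cauchy}, and (2) implies (3) by Lemma \ref{coind}. If (3) holds, then $X\to\tr{\lambda}X$ is $\infty$-connected by Proposition \ref{cauchy}, and so it is an equivalence by Lemma \ref{whitehead}.
\end{proof}

\begin{remark}\label{weakly}
A univalent $\infty$-category is weakly directed \cite{GH26} if for each of its iterated morphism $\infty$-categories $M$ there is a finite $n$ such that $\sim_n$ on $M$ is the relation of equivalence. In this case almost all objects of a Cauchy sequence in $M$ are equivalent to a single object $x$. Applying the hypothesis to $\Mor_M(x,x)$ and using Lemma \ref{inv}(2), we see that almost all morphisms of the sequence are equivalences, so it converges. In the same way $\omega$-invertible morphisms are equivalences. Thus weakly directed $\infty$-categories are Postnikov complete.
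\end{remark}

\subsection{Hypercompletion}

\begin{theorem}\label{convergence}
Let $\kappa$ be an infinite cardinal and $X$ an $\infty$-category with at most $\kappa$ cells. There is an ordinal $\lambda<\kappa^+$ such that $X\to\tr{\lambda}X$ is $\infty$-connected and $\tr{\alpha}X\to\tr{\lambda}X$ is an equivalence for every $\alpha\geq\lambda$. The functor $X\to\tr{\lambda}X$ is the universal functor from $X$ to a hypercomplete $\infty$-category.
\end{theorem}

\begin{proof}
Up to equivalence there are at most $\kappa$ triples $(M,x,y)$, where $M$ is an iterated morphism $\infty$-category of $X$ and $x,y\in M$. For each triple such that $x\not\sim_\delta y$ for some $\delta<\kappa^+$, choose such a $\delta$. Since $\kappa^+$ is regular, the chosen ordinals are bounded by some $\gamma<\kappa^+$. Put $\lambda:=\gamma+\omega$. Then in every $M$,
\begin{equation}\label{stable}
x\sim_{\gamma+1}y\quad\text{implies}\quad x\sim_\alpha y\ \text{ for all }\alpha<\lambda.
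\end{equation}

Let $(f_k:x_k\to x_{k+1})$ be a $\lambda$-Cauchy sequence in $M$. Choose $m$ such that $f_k$ is $(\gamma+2)$-invertible for all $k\geq m$. By Lemma \ref{inv}(2) there are $g_k:x_{k+1}\to x_k$ for $k\geq m$ with $g_kf_k\sim_{\gamma+1}\id$ and $f_kg_k\sim_{\gamma+1}\id$. We apply \eqref{stable} to the endomorphism $\infty$-categories of $x_k$ and $x_{k+1}$. It shows that $f_k$ and $g_k$ are mutually inverse in $\tr{\alpha+1}M$ for every $\alpha<\lambda$. Put $u_k:=g_m\cdots g_{k-1}$ for $k\geq m$, and $u_k:=f_{m-1}\cdots f_k$ for $k<m$. These morphisms show that the sequence converges to $x_m$. By Proposition \ref{cauchy}, the functor $X\to\tr{\lambda}X$ is $\infty$-connected.

By Lemma \ref{unit}(3) it is therefore a $\tr{\alpha}$-equivalence for every $\alpha$. For $\alpha\geq\lambda$ its target is $\alpha$-truncated, so $\tr{\alpha}X\simeq\tr{\lambda}X$.

The target is hypercomplete by Lemma \ref{coind}. If $Y$ is any hypercomplete $\infty$-category, then the first part, applied to $Y$, and Lemma \ref{whitehead} show that $Y$ is $\alpha$-truncated for some $\alpha$. Hence $Y$ is local for $X\to\tr{\lambda}X$, which is the universal property.
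\end{proof}

\begin{corollary}\label{hyp}
Let $X$ be a univalent $\infty$-category. The following are equivalent:
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item $X$ is hypercomplete.
\item $X$ is $\alpha$-truncated for some ordinal $\alpha$.
\item $X$ is local for all $\infty$-connected functors.
\end{enumerate}
The embedding $\hCat\subset\iCat$ has a left adjoint, the hypercompletion. It preserves finite products, its unit is $\infty$-connected, and it inverts exactly the functors which are $\tr{\alpha}$-equivalences for all $\alpha$.
\end{corollary}

\begin{proof}
We have just seen that (1) and (2) are equivalent, and (2) implies (3) by Lemma \ref{unit}(3). Under (3), $X$ is a retract of the $\infty$-category $\tr{\lambda}X$ of Theorem \ref{convergence}, which gives (2). The remaining claims hold because, on any small set of $\infty$-categories, the hypercompletion agrees with $\tr{\alpha}$ for all sufficiently large $\alpha$.
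\end{proof}

\section{Ultrametric $\infty$-categories}

In this section we construct strict $\infty$-categories in which the relations $\sim_\alpha$ can be prescribed up to a small shift. They show that Theorems \ref{countable} and \ref{convergence} cannot be improved.

\subsection{The $\infty$-category of an ultrametric space}
Fix an ordinal $\Lambda$. Let $\Gamma$ be the set of ordinals below $\Lambda$, together with a largest element $\infty$.

\begin{definition}
An \emph{ultrametric space} is a set $S$ with a symmetric function $d:S\times S\to\Gamma$ such that $d(x,y)=\infty$ if and only if $x=y$, and $d(x,z)\geq\min(d(x,y),d(y,z))$. A \emph{map} is a function $f$ with $d(fx,fy)\geq d(x,y)$.
\end{definition}

Large values of $d$ thus mean that points are close. A product of two ultrametric spaces carries the minimum of the two ultrametrics. The set $[S,T]$ of maps carries $d(f,g)=\min_xd(fx,gx)$, and composition is then a map of ultrametric spaces.

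We equip $\Gamma$ with $d(a,b)=\min(a,b)$ for $a\neq b$. Then $d(a,b)\geq r$ if and only if $\min(a,r)=\min(b,r)$. It follows that $\Gamma$ is an ultrametric space and that
\begin{equation}\label{min1}
d(\min(a,b),\min(a',b'))\geq\min(d(a,a'),d(b,b')).
\end{equation}
Let $\Gamma_\delta:=\{a\in\Gamma\mid a<\delta\}$ for $\delta\neq\infty$, and let $\Gamma_\infty:=\Gamma$. Then
\begin{equation}\label{min2}
a\in\Gamma_\delta,\quad b\in\Gamma_\epsilon,\quad\zeta\geq\min(\delta,\epsilon)\qquad\text{imply}\qquad\min(a,b)\in\Gamma_\zeta.
\end{equation}

\begin{construction}\label{N}
Let $S$ be an ultrametric space. A \emph{table} is a sequence of pairs $x=(x_i^-,x_i^+)_{i\geq0}$ with $x_0^\pm\in S$ and $x_{i+1}^\pm\in\Gamma_{d(x_i^-,x_i^+)}$ for all $i$. We define a strict $\infty$-category $N(S)$ as follows.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item An $n$-cell is a table with $x_i^\pm=\infty$ for all $i>n$. This forces $x_n^-=x_n^+$, and for $n\geq1$ we call this element the \emph{label} of the $n$-cell. The identity of an $n$-cell is the same table, viewed as an $(n+1)$-cell.
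\item The $j$-source of $x$ agrees with $x$ in degrees below $j$, is $(x_j^-,x_j^-)$ in degree $j$, and is $(\infty,\infty)$ above. The $j$-target uses $x_j^+$ in place of $x_j^-$.
\item Suppose that the $j$-target of $x$ is the $j$-source of $y$. The composite $y\circ_jx$ agrees with $x$ in degrees below $j$, is $(x_j^-,y_j^+)$ in degree $j$, and has entries $\min(x_i^\pm,y_i^\pm)$ in degrees $i>j$.
\end{enumerate}
The composite is a table: in degree $j+1$ we use the ultrametric inequality and \eqref{min2}, and in higher degrees we use \eqref{min1} and \eqref{min2}. The axioms of a strict $\infty$-category hold degree by degree, because $\min$ is associative and commutative with unit $\infty$.

A map $S\to T$ induces a functor $N(S)\to N(T)$ by acting in degree $0$. There is also a functor $N(S)\times N(T)\to N(S\times T)$, which pairs the entries in degree $0$ and takes minima in positive degrees. Together with the unique object of $N(*)$, it makes $N$ a lax monoidal functor.
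\end{construction}

The objects of $N(S)$ are the points of $S$, and
\[
\Mor_{N(S)}(x,y)=N(\Gamma_{d(x,y)}).
\]
So a morphism $x\to y$ is a label in $\Gamma_{d(x,y)}$, composition is the minimum, and the identities are the morphisms with label $\infty$. Every iterated morphism $\infty$-category of $N(S)$ again has the form $N(T)$.

\begin{proposition}\label{Nprop}
Let $S$ be an ultrametric space, $x,y\in S$, and $\alpha$ an ordinal.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The $\infty$-category $N(S)$ is hypercomplete.
\item If $d(x,y)>\alpha+1$, then $x\sim_\alpha y$ in $N(S)$.
\item If $x\sim_{\alpha+1}y$ in $N(S)$, then $d(x,y)\geq\alpha$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1): A strictly invertible cell has label $\infty$ and so is an identity. Thus $N(S)$ is univalent. Suppose that a self-inverse collection contains a non-identity cell, and choose such a cell $f$ whose label $a$ is least. Any composite $gf$ has a label $b\leq a$. Any cell $gf\to\id$ then has a label below $d(b,\infty)=b$. This contradicts the minimality of $a$.

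(2): We show by induction on the level $\beta$, for all $S$ at once, that a morphism $f$ with label $a>\beta$ is $\beta$-invertible. We may assume $a\neq\infty$. The claim is trivial for $\beta\leq-1$, and it passes to limit ordinals by Lemma \ref{inv}(3). Let $\beta=\gamma+1\geq0$, and let $g$ be the morphism in the opposite direction with label $a$. Both $gf$ and $fg$ are the object $a$ of $N(\Gamma)$. Since $\beta<a=d(a,\infty)$, there is a morphism $a\to\infty$ in $N(\Gamma)$ with label $\beta$. It is $\gamma$-invertible by the induction hypothesis, so $f$ is $\beta$-invertible by Lemma \ref{inv}(1). This proves the claim. If $x\neq y$, we obtain (2) from the morphism $x\to y$ with label $\alpha+1$.

(3): We again use induction, for all $S$ at once. The case $\alpha=0$ and the limit case are immediate. Suppose that $x\sim_{\alpha+2}y$ and $x\neq y$. By Lemma \ref{inv}(2) there are $f:x\to y$ and $g:y\to x$ with $gf\sim_{\alpha+1}\id$. The label $b$ of $gf$ satisfies $b<d(x,y)$. The induction hypothesis for $\Gamma$ gives $b=d(b,\infty)\geq\alpha$. Hence $d(x,y)\geq\alpha+1$.
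\end{proof}

\subsection{The length of the tower}

\begin{theorem}\label{sharp}
Let $\kappa$ be an infinite cardinal and $\alpha<\kappa^+$. There is a strict hypercomplete $\infty$-category with at most $\kappa$ cells which is not $\alpha$-truncated. Moreover, the inclusion $\Tr{\alpha}\subset\Tr{\alpha+1}$ is strict.
\end{theorem}

\begin{proof}
Take $\Lambda=\alpha+3$ and $S=\{x,y\}$ with $d(x,y)=\alpha+2$. Then $N(S)$ is hypercomplete and has at most $\kappa$ cells. The objects $x$ and $y$ are not equivalent, but $x\sim_\alpha y$ by Proposition \ref{Nprop}(2). So $N(S)$ is not $\alpha$-truncated.

If $\Tr{\alpha}=\Tr{\alpha+1}$, then $\Tr{\beta}=\Tr{\alpha}$ for all $\beta\geq\alpha$ by induction. By Corollary \ref{hyp}, $N(S)$ would then be $\alpha$-truncated, a contradiction.
\end{proof}

\begin{corollary}\label{notfixed}
The comparison functor $\rE(\lim_n\Tr{n})\to\lim_n\rE(\Tr{n})$ is not conservative. Postnikov completeness is not inherited by full subcategories.
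\end{corollary}

\begin{proof}
We have $\rE(\tr{n})=\tr{n+1}$. So Theorem \ref{countable} identifies the comparison functor with $\tr{\omega}:\Tr{\omega+1}\to\Tr{\omega}$. Let $X$ be $(\omega+1)$-truncated but not $\omega$-truncated. The functor $X\to\tr{\omega}X$ is not an equivalence, but $\tr{\omega}$ inverts it. It is fully faithful by Corollary \ref{limhom}.
\end{proof}

\begin{example}
Take $\Lambda=\omega$ and let $S\subset\Gamma$ be the set of natural numbers. By Proposition \ref{Nprop}(3) and Lemma \ref{inv}(2), the only $\omega$-invertible cells of $N(S)$ are identities. The morphisms $k+1\to k+2$ with label $k$ form a Cauchy sequence, by the proof of Proposition \ref{Nprop}(2). It converges to no $m\in S$, because $d(k,m)=m$ for all $k>m$. This gives another example of the separation between $\omega$-completeness and Postnikov completeness found in \cite{ORW}.
\end{example}

\subsection{Limits of uncountable cofinality}
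Let $\lambda$ be a limit ordinal of uncountable cofinality, and take $\Lambda=\lambda$.

\begin{construction}\label{henkin}
For $\beta<\lambda$ let $S_\beta$ be the set of finite sequences $a_0<\cdots<a_n<\lambda$ in which $a_n$ is the only term that is at least $\beta$. For $\beta\leq\beta'$ let $p:S_{\beta'}\to S_\beta$ cut a sequence after its first term that is at least $\beta$. These functions form an inverse system. They are surjective, since a sequence in $S_\beta$ either lies in $S_{\beta'}$ or does so after appending $\beta'$. The union of a compatible family would be a countable cofinal subset of $\lambda$. Hence
\[
\lim_{\beta<\lambda}S_\beta=\emptyset.
\]
For distinct $s,s'\in S_\beta$ let $d(s,s')$ be the least $\gamma\leq\beta$ such that $s$ and $s'$ have different images in $S_\gamma$. This makes $(S_\beta)$ an inverse system of ultrametric spaces.

Let $Z$ be the strict $\infty$-category whose objects are the spaces $S_\beta$ and a one-point space $\mathbf 1$, with $\Mor_Z(S,T):=N([S,T])$. Its composition is given by the lax monoidal structure of $N$. We have $\Mor_Z(\mathbf 1,S_\beta)=N(S_\beta)$.
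\end{construction}

\begin{lemma}\label{henkinlem}
Let $\beta<\lambda$.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item For ordinals $\alpha<\beta\leq\beta'<\lambda$, the morphism $p:S_{\beta'}\to S_\beta$ of $Z$ is $(\alpha+1)$-invertible, and $N(p)$ is a $\tr{\alpha}$-equivalence.
\item The natural function $S_\beta\to\lim_{\alpha<\lambda}\pi_0\iota_0\tr{\alpha}N(S_\beta)$ is a bijection.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Any section $\sigma$ of $p$ preserves $d$, and $d(\sigma p,\id)>\beta\geq\alpha+1$. So $\sigma p\sim_\alpha\id$ by Proposition \ref{Nprop}(2), and $p$ is $(\alpha+1)$-invertible. Composition with $p$ is then an equivalence on morphisms out of $\mathbf 1$ in $\tr{\alpha+1}Z$. This equivalence is $\tr{\alpha}N(p)$.

(2): The function $S_\beta\to\pi_0\iota_0\tr{\alpha+1}N(S_\beta)$ is always surjective. For $\alpha>\beta$ it is injective by Proposition \ref{Nprop}(3), since $d\leq\beta$ on pairs of distinct points.
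\end{proof}

\begin{theorem}\label{uncountable}
Let $\lambda$ be a limit ordinal of uncountable cofinality.
\begin{enumerate}[\normalfont(1)]\setlength{\itemsep}{-2pt}
\item The functor $t:\iCat\to\mP_\lambda$ is not essentially surjective.
\item The functor $\tr{\lambda}Z\to\lim_{\alpha<\lambda}\tr{\alpha}Z$ is not an equivalence.
\end{enumerate}
\end{theorem}

\begin{proof}
An eventually constant $\lambda^\op$-indexed diagram has a limit, namely its eventual value, and every functor preserves this limit. So a $\lambda^\op$-indexed diagram in a limit of categories has a limit, computed componentwise, as soon as each component is eventually constant.

(1): By Lemma \ref{henkinlem}(1) this applies to the diagram $\beta\mapsto tN(S_\beta)$ in $\mP_\lambda$. Let $Y$ be its limit. Then $Y_0\simeq\tr{0}N(S_1)$ is nonempty. Suppose that $Y\simeq tX$. Then $X$ has an object, which gives a morphism $t(*)\to Y$. Composing with the limit cone gives compatible points of the spaces
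\[
\Map(t(*),tN(S_\beta))\simeq\lim_{\alpha<\lambda}\iota_0\tr{\alpha}N(S_\beta).
\]
By Lemma \ref{henkinlem}(2) we obtain an element of $\lim_\beta S_\beta$, a contradiction.

(2): Put $\widehat Z:=\lim_{\alpha<\lambda}\tr{\alpha}Z$. By Lemma \ref{henkinlem}(1), the diagram $\beta\mapsto S_\beta$ has a limit $y$ in the category $\iota_1\widehat Z\simeq\lim_\alpha\iota_1\tr{\alpha}Z$, and the image of $y$ in $\tr{0}Z$ is that of $S_1$. Suppose that $\tr{\lambda}Z\to\widehat Z$ is an equivalence. Then $\widehat Z\to\tr{0}Z$ is the $0$-truncation of $\widehat Z$, so it is $1$-connective. Since $Z$ contains a morphism $\mathbf 1\to S_1$, there is a morphism $\mathbf 1\to y$ in $\widehat Z$. Composing with the limit cone gives compatible objects of
\[
\Mor_{\widehat Z}(\mathbf 1,S_\beta)\simeq\lim_{\alpha<\lambda}\tr{\alpha}N(S_\beta).
\]
Again Lemma \ref{henkinlem}(2) produces an element of $\lim_\beta S_\beta$, a contradiction.
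\end{proof}

Theorem \ref{introlim} follows. Indeed, its first condition implies the other three by Theorem \ref{countable}, its second implies its fourth, and its third and fourth both fail in uncountable cofinality.

\section{The terminal fixed point of enrichment}\label{sec:terminal}

\subsection{Contractions}
For an endomorphism $e$ of a space we write $\Fix(e)$ for the equalizer of $e$ and the identity.

\begin{lemma}\label{contraction}
Let $(T_n)_{n\geq0}$ be a tower of spaces with $T_0$ contractible, and let $(\psi_n:T_n\to T_{n+1})_{n\geq0}$ be a map of towers. Let $\psi$ be the induced endomorphism of $\lim_nT_n$. Then $\Fix(\psi)$ is contractible.
\end{lemma}

\begin{proof}
Let $p_n:T_{n+1}\to T_n$ be the transition maps. Then $\psi$ is the limit of the endomorphisms $p_n\psi_n$, so $\Fix(\psi)\simeq\lim_n\Fix(p_n\psi_n)$. We have $p_{n+1}\psi_{n+1}\simeq\psi_np_n$. Moreover $\Fix(\psi_np_n)\simeq\Fix(p_n\psi_n)$, since both are the space of pairs $(z,z')$ with identifications $\psi_nz\simeq z'$ and $p_nz'\simeq z$. By induction every $\Fix(p_n\psi_n)$ is contractible.
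\end{proof}

\begin{notation}
Let $\mV$ be a small category with finite products and $\phi:\mV\to\rE(\mV)\subset\rA(\mV)$ a functor preserving them. Put $\mD:=\Fun^\times(\mV,\iCat)$. Using $\rA(\iCat)\simeq\iCat$, we define
\[
\Psi:\mD\to\mD,\qquad F\mapsto F_!\circ\phi.
\]
A \emph{$\Psi$-algebra} is an object $F\in\mD$ with a morphism $a:\Psi F\to F$. The space of algebra maps $(F,a)\to(G,b)$ is the equalizer of
\begin{equation}\label{algmaps}
\Map(F,G)\rightrightarrows\Map(\Psi F,G),\qquad h\mapsto ha,\quad h\mapsto b\,\Psi(h).
\end{equation}
\end{notation}

\begin{lemma}\label{initial}
There is an initial $\Psi$-algebra $(U,u)$, and $u:\Psi U\to U$ is an equivalence.
\end{lemma}

\begin{proof}
Put $\mD_n:=\Fun^\times(\mV,\rA^n(*))$, so that $\mD_0\simeq *$ and $\mD\simeq\lim_n\mD_n$. By (E1), the functor $\Psi$ is the limit of a map of towers $\mD_n\to\mD_{n+1}$, given by the same formula. Applying Lemma \ref{contraction} to maximal subspaces, we obtain $U$ and an equivalence $u:\Psi U\to U$.

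Let $(G,b)$ be an algebra. The space of algebra maps $U\to G$ is the space of fixed points of $h\mapsto b\,\Psi(h)\,u^{-1}$ on $\Map(U,G)\simeq\lim_n\Map(U_n,G_n)$. This endomorphism is induced by the map of towers
\[
\Map(U_n,G_n)\to\Map((\Psi U)_{n+1},(\Psi G)_{n+1})\to\Map(U_{n+1},G_{n+1}).
\]
Its space of fixed points is contractible by Lemma \ref{contraction}.
\end{proof}

\subsection{The universal property}
Write $\mH:=\hCat$. A $1$-univalent $\infty$-category with hypercomplete morphism $\infty$-categories is hypercomplete: the witnesses for a coinductively invertible morphism are then equivalences. The converse is clear. So $\iCat\simeq\rA(\iCat)$ restricts to an equivalence $\mH\simeq\rE(\mH)$ of cartesian monoidal categories.

A \emph{coalgebra} is a locally small symmetric monoidal category $\mV$ with a symmetric monoidal functor $\phi:\mV\to\rE(\mV)$. The space of coalgebra maps $\mV\to\mH$ is the equalizer of two maps between spaces of symmetric monoidal functors,
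\begin{equation}\label{coalgmaps}
\Map^\otimes(\mV,\mH)\rightrightarrows\Map^\otimes(\mV,\rE(\mH)).
\end{equation}
They send $F$ to its composite with $\mH\simeq\rE(\mH)$ and to $\rE(F)\circ\phi$.

\begin{theorem}\label{terminal}
The coalgebra $\mH\simeq\rE(\mH)$ is terminal.
\end{theorem}

\begin{proof}
We first treat a coalgebra $(\mV,\phi)$ with $\mV$ small and cartesian. Call a $\Psi$-algebra $(F,a)$ \emph{reduced} if $F$ takes values in $\mH$ and each component of $a$ is fully faithful and surjective on objects. For $F$ with values in $\mH$ we have $\rE(F)\circ\phi\simeq c\Psi F$, and morphisms $c\Psi F\to F$ correspond to morphisms $\Psi F\to F$. By (E2), the equivalences correspond to the reduced algebra structures. So the equalizer \eqref{coalgmaps} is the space of reduced algebras. We show that this space is contractible.

Let $L$ be the hypercompletion. By Corollary \ref{hyp}, postcomposition with $L$ reflects $\mD$ onto the full subcategory of functors with values in $\mH$, and it inverts objectwise $\infty$-connected morphisms. For any morphism $h$ in $\mD$ and any $v\in\mV$, the functor $\Psi(h)_v$ is the identity on objects. On morphism $\infty$-categories it is given by components $h_w$, where $w$ runs through the morphism objects of $\phi(v)$. In particular, if all components of $h$ are $n$-connective, then all components of $\Psi(h)$ are $(n+1)$-connective.

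Let $(F,a)$ be reduced and $h:U\to F$ the unique algebra map, so that $hu\simeq a\,\Psi(h)$. Every component of $a$ is $\infty$-connected. So the components of $h$ are $0$-connective, and by induction they are $n$-connective for all $n$. Hence $h$ and $\Psi(h)$ are objectwise $\infty$-connected. For every algebra $G$ with values in $\mH$ the maps
\[
\Map(F,G)\to\Map(U,G),\qquad\Map(\Psi F,G)\to\Map(\Psi U,G)
\]
are therefore equivalences. By \eqref{algmaps} and Lemma \ref{initial}, the space of algebra maps $F\to G$ is contractible. Thus every reduced algebra is initial among algebras with values in $\mH$, and the space of reduced algebras is empty or contractible.

To see that it is nonempty, put $F:=LU$. The unit $U\to F$ is objectwise $\infty$-connected, and hence so is the composite
\[
U\simeq\Psi U\to\Psi F\to c\Psi F.
\]
Its target takes values in $\rE(\mH)\simeq\mH$. So $c\Psi F\simeq LU=F$, which makes $F$ a reduced algebra.

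Next let $\mV$ be small but not necessarily cartesian. Small categories with finite products form a presentable category. It embeds into small symmetric monoidal categories \cite[\S2.4.1]{HA}, and the embedding preserves limits and filtered colimits. So the embedding has a left adjoint, with unit $\eta:\mV\to\mV'$. Precomposition with $\eta$ is an equivalence on symmetric monoidal functors into any locally small cartesian category, since the latter is the filtered union of its small full subcategories closed under finite products. As $\rE(\mV')$ is cartesian, we have $\rE(\eta)\phi\simeq\phi'\eta$ for some $\phi':\mV'\to\rE(\mV')$. Then $\eta$ is a map of coalgebras which induces equivalences on both terms of \eqref{coalgmaps}. So the equalizer for $\mV$ is contractible by the first case.

Finally, let $\mV$ be arbitrary. For each $v\in\mV$ the enriched category $\phi(v)$ has a small set of morphism objects, up to equivalence. Closing up under these and under tensor products in countably many steps, we see that $\mV$ is the filtered union of those small full symmetric monoidal subcategories $\mV_i$ for which $\phi(\mV_i)\subset\rE(\mV_i)$. Since $\rE$ preserves embeddings, the $\mV_i$ form a diagram of subcoalgebras of $\mV$. Both terms of \eqref{coalgmaps} are the limits of the corresponding terms for the $\mV_i$. So the equalizer is a limit of contractible spaces, and hence contractible.
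\end{proof}

\begin{thebibliography}{99}\setlength{\itemsep}{-1pt}

\bibitem{ALMMS} J. Ad\'amek, P. B. Levy, S. Milius, L. S. Moss and L. Sousa. On final coalgebras of power-set functors and saturated trees. \emph{Appl. Categ. Structures} 23, 2015.

\bibitem{AR} P. America and J. Rutten. Solving reflexive domain equations in a category of complete metric spaces. \emph{J. Comput. System Sci.} 39, 1989.

\bibitem{Cam} T. Campion. Cubes are dense in $(\infty,\infty)$-categories. Preprint, 2022.

\bibitem{CL} E. Cheng and T. Leinster. Weak $\infty$-categories via terminal coalgebras. arXiv:1212.5853.

\bibitem{CHT} M. M. Clementino, D. Hofmann and W. Tholen. Cauchy convergence in $\mathcal V$-normed categories. arXiv:2404.09032.

\bibitem{GH15} D. Gepner and R. Haugseng. Enriched $\infty$-categories via non-symmetric $\infty$-operads. \emph{Adv. Math.} 279, 2015.

\bibitem{GH25} D. Gepner and H. Heine. Oriented category theory. Preprint, 2025. Numbering as quoted in \cite{GH26}.

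\bibitem{GH26} D. Gepner and H. Heine. Homotopy posets, Postnikov towers, and hypercompletions of $\infty$-categories. arXiv:2603.09903.

\bibitem{Gol} Z. Goldthorpe. Homotopy theories of $(\infty,\infty)$-categories as universal fixed points with respect to enrichment. arXiv:2307.00442.

\bibitem{Henkin} L. Henkin. A problem on inverse mapping systems. \emph{Proc. Amer. Math. Soc.} 1, 1950.

\bibitem{HL} S. Henry and F. Loubaton. An inductive model structure for strict $\infty$-categories. arXiv:2301.11424.

\bibitem{Levy} P. B. Levy. A ghost at $\omega_1$. \emph{Log. Methods Comput. Sci.} 14(3:4), 2018.

\bibitem{HA} J. Lurie. \emph{Higher Algebra}. 2017.

\bibitem{HTT} J. Lurie. \emph{Higher Topos Theory}. Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{ORW} V. Ozornova, M. Rovelli and T. Walde. Cores and localizations of $(\infty,\infty)$-categories. arXiv:2603.11005.

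\bibitem{Scott} D. Scott. Logic with denumerably long formulas and finite strings of quantifiers. In \emph{The Theory of Models}, North-Holland, 1965.

\bibitem{Steiner} R. Steiner. Omega-categories and chain complexes. \emph{Homology Homotopy Appl.} 6, 2004.

\bibitem{Wor} J. Worrell. On the final sequence of a finitary set functor. \emph{Theoret. Comput. Sci.} 338, 2005.

\end{thebibliography}

\end{document}
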